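\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\spa}{\par\medskip\noindent\refstepcounter{equation}\textbf{(\theequation)}\ }

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\caC}{\mathcal{C}}
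\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\tSk}{\widetilde{\mathrm{Sk}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\chr}{char}

\title{Essential skeletons of products without semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the essential skeleton of a product of two pairs over a complete discretely valued field. In residue characteristic zero it is always the quotient of the product of the two geometric skeletons by the diagonal Galois action. In positive residue characteristic the same holds as soon as one factor has a log-smooth model. This gives a necessary and sufficient condition for the product formula that Brown and Mazzon proved for two semistable factors in residue characteristic zero. In particular, one semistable factor suffices, in every characteristic.

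For every prime $p$ we show that the formula can fail when both factors are wildly ramified. We also characterize, without reference to models, the pluricanonical forms whose divisorial points of minimal weight satisfy the formula against every second factor. As an application, we describe the essential skeleton of the Hilbert scheme of points of an arbitrary K3 surface in residue characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field, with valuation ring $R$ and residue field $k$. A pluricanonical form $\omega$ on a smooth proper $K$-variety $X$ assigns a weight to each divisorial point of the Berkovich space $X^\an$. We write $\Ess(\omega)$ for the set of divisorial points of minimal weight. Its closure is the Kontsevich--Soibelman skeleton of $\omega$ \cite{KS}, and the union of these skeletons is the essential skeleton $\Sk(X)$ of Musta\c{t}\u{a} and Nicaise \cite{MN}. In residue characteristic zero, it recovers the dual complex of a good dlt minimal model \cite{NX}.

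In this paper we ask when, and how, the essential skeleton of a product can be read off from its factors.

\subsection{Products of semistable degenerations.}
Brown and Mazzon \cite{BM} defined the essential skeleton of a pair and studied the product $(Z,\Delta_Z)$ of two pairs $(X,\Delta_X)$ and $(Y,\Delta_Y)$. Their main result (\cite{BM}, Theorem 1.6.1) is that the projection
\begin{equation}\label{eq:pr}
\pr\colon \Sk(Z,\Delta_Z)\longrightarrow \Sk(X,\Delta_X)\times \Sk(Y,\Delta_Y)
\end{equation}
is a PL homeomorphism if $k$ is algebraically closed of characteristic zero and \emph{both} pairs have semistable log-regular models. They prove an analogue for two semistable good dlt minimal models. Their Example 3.4.4, where a base change exhibits a dual complex as a torus modulo an involution, shows that some hypothesis is needed.

Related product formulas were obtained by Mauri, Mazzon and Stevenson over trivially valued fields \cite{MMS}, and by Keel and Yu using formal models with geometrically connected strata \cite{KY}. The effect of a finite extension of $K$ on skeletons was studied by Boucksom and Jonsson in residue characteristic zero \cite{BJ}, and by Jonsson and Nicaise for log-regular and log-smooth models \cite{JN}.

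\subsection{Main result.}
Let $C$ be a completed algebraic closure of $K$ and let $G$ be the absolute Galois group of $K$. We call the preimage $\tSk(X,\Delta_X)$ of $\Sk(X,\Delta_X)$ in $X_C^\an$ the \emph{geometric skeleton}. Pairs and their log-smooth models are defined in (\ref{par:pairs}). The residue field is arbitrary unless we say otherwise.

\begin{theorem}\label{thm:main}
Let $(Z,\Delta_Z)$ be the product of two pairs $(X,\Delta_X)$ and $(Y,\Delta_Y)$. Assume that $\chr(k)=0$ or, more generally, that $(X,\Delta_X)$ has a log-smooth model. Then the projections induce a $G$-equivariant homeomorphism from $\tSk(Z,\Delta_Z)$ to $\tSk(X,\Delta_X)\times\tSk(Y,\Delta_Y)$, so that
\[
\Sk(Z,\Delta_Z)\simeq\big(\tSk(X,\Delta_X)\times\tSk(Y,\Delta_Y)\big)/G .
\]
The map \eqref{eq:pr} is well defined, open and surjective. Its fiber over the image of $(\tilde x,\tilde y)$ is the finite set $G_{\tilde x}\backslash G/G_{\tilde y}$ of double cosets of the stabilizers. The same statements hold for the Kontsevich--Soibelman skeletons of two forms and of their product.
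\end{theorem}

No model of the second factor is needed, so the theorem does not rely on resolution of singularities in positive or mixed characteristic. It shows that \eqref{eq:pr} is a homeomorphism precisely when $G_{\tilde x}G_{\tilde y}=G$ for all $\tilde x$ and $\tilde y$.

\begin{cor}\label{cor:main}
Assume that $k$ is algebraically closed.
\begin{enumerate}
\item If $\chr(k)=0$, then $G$ acts on $\tSk(X,\Delta_X)$ through a finite cyclic group. Let $\nu(X,\Delta_X)$ be the order of this action. When the skeletons are non-empty, \eqref{eq:pr} is a PL homeomorphism if and only if $\nu(X,\Delta_X)$ and $\nu(Y,\Delta_Y)$ are coprime.
\item In any characteristic, if $(X,\Delta_X)$ has a semistable log-regular model, then \eqref{eq:pr} is a homeomorphism for every pair $(Y,\Delta_Y)$. If $\chr(k)=0$, the same is true when $(X,\Delta_X)$ has a semistable good dlt minimal model.
\end{enumerate}
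\end{cor}

\subsection{Wild ramification.}
One would like to remove the remaining hypothesis from Theorem \ref{thm:main}. This is impossible in every positive residue characteristic.

\begin{theorem}\label{thm:wild}
Assume that $k$ is algebraically closed of characteristic $p>0$. If $\chr(K)=0$, assume that $K$ contains a primitive $p$-th root of unity.
\begin{enumerate}
\item There is a smooth projective $K$-variety $Y$ such that $\Sk(Y)$ is a segment and $\Sk(Y\times_K Y)$ is a point. For $p=2$ one can take a curve of genus one.
\item For $p=2,3$ there are smooth projective $K$-varieties $X$ and $Y$ with trivial canonical bundle such that $\Sk(X)$ and $\Sk(Y)$ are points and $\Sk(X\times_KY)$ is a segment.
\end{enumerate}
\end{theorem}

On divisorial points we can identify the exact condition that is needed. Two points $\tilde x\in X_C^\an$ and $\tilde y\in Y_C^\an$ have a tensor product $\tilde x\otimes\tilde y\in Z_C^\an$. For $A\subseteq X^\an$ and $B\subseteq Y^\an$, let $A*B\subseteq Z^\an$ be the image of the set of tensor products of points above $A$ with points above $B$. We call a form $\omega$ \emph{tame} if $\Ess(\omega)\neq\emptyset$ and, for every finite Galois extension $K'/K$, the form $\omega_{K'}$ has the same minimal weight as $\omega$ and $\Ess(\omega_{K'})$ maps into $\Ess(\omega)$. Weights are normalized as in (\ref{par:weight}).

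\begin{theorem}\label{thm:criterion}
Let $\omega$ be a form on a pair $(X,\Delta_X)$ with $\Ess(\omega)\neq\emptyset$. The following are equivalent:
\begin{enumerate}
\item $\omega$ is tame;
\item $\Ess(\omega\boxtimes\eta)=\Ess(\omega)*\Ess(\eta)$ for every form $\eta$ on every pair $(Y,\Delta_Y)$;
\item the same equality holds whenever $Y=\PP^1_K$.
\end{enumerate}
If all forms on $(X,\Delta_X)$ are tame, then $\Ess(Z,\Delta_Z)=\Ess(X,\Delta_X)*\Ess(Y,\Delta_Y)$ for every pair $(Y,\Delta_Y)$, where $\Ess$ of a pair is the union over its forms.
\end{theorem}

For instance, when $k$ is algebraically closed, the volume form of an abelian variety is tame exactly when the abelian variety is tamely ramified (Proposition \ref{prop:abelian}). In Theorem \ref{thm:main} the log-smooth model is used to prove tameness, and again to pass from divisorial points to their closure. We do not know whether tameness alone suffices for the second step.

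\subsection{Application to Hilbert schemes.}
The following statement removes the semistability assumption from \cite{BM}, Theorem 1.7.1.

\begin{cor}\label{cor:hilb}
Assume that $\chr(k)=0$. For every K3 surface $S$ over $K$,
\[
\Sk(\Hilb^n(S))\simeq \Sym^n\big(\tSk(S)\big)/G .
\]
\end{cor}

The Galois action cannot be ignored: in Example \ref{ex:sphere}, $\Sk(S)$ is a disk while $\Sk(\Hilb^2(S))$ is the sphere $S^4$.

\subsection{Structure of the paper.}
Instead of constructing a model of $Z$, we view a divisorial point of $Z$ as a divisorial point of $X$ over the discretely valued field $K(Y)$. Section \ref{sec:weight} studies weights under such extensions of the ground field. The correction terms are logarithmic differents; their relation with the weight function goes back to Temkin \cite{Tem}, see also \cite{Wae}. Section \ref{sec:points} treats tensor products of points, using a theorem of Poineau \cite{Poi}. We prove Theorem \ref{thm:criterion} in Section \ref{sec:product}, the main result in Section \ref{sec:skeleton}, and Theorem \ref{thm:wild} in Section \ref{sec:wild}. Section \ref{sec:appl} contains the applications.

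\subsection{Notation.}
\spa We fix a uniformizer $\pi$ of $R$. Valuations on extensions of $K$ are real, written additively, and normalized by $v(\pi)=1$, also after a change of the ground field. Norms on vector spaces are written additively too. A finite-dimensional normed space over a complete discretely valued field has an orthogonal basis, and the tensor product of two norms satisfies
\begin{equation}\label{eq:tensor}
(\alpha\otimes\beta)\Big(\sum a_j\otimes b_j\Big)=\min_j\big(\alpha(a_j)+\beta(b_j)\big)
\end{equation}
whenever the $b_j$, or the $a_j$, are orthogonal.

\spa Varieties are proper, geometrically normal and geometrically connected. We write $\cH(x)$ for the completed residue field of $x\in X^\an$, and $\Bir(X)\subseteq X^\an$ for the space of valuations on $K(X)$. One has $X^\an=X_C^\an/G$ (\cite{Ber}, Corollary 1.3.6). The preimage in $X_C^\an$ of $A\subseteq X^\an$ is denoted by $\tilde A$. Log schemes are fine, saturated and Zariski, and a discrete valuation ring carries the log structure defined by its closed point.

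\spa\label{par:pairs} Let $\Delta_X$ be a $\Q$-divisor on a variety $X$. A \emph{form} of degree $m>0$ on $(X,\Delta_X)$ is a non-zero element of $H^0(X,mK_X+m\Delta_X)$, where $m\Delta_X$ is integral. We call $(X,\Delta_X)$ a \emph{pair} if there is a proper log-smooth log scheme over $K$, with a birational morphism to $X$, on which all forms are regular sections of powers of the log canonical bundle. This includes the log-regular pairs of \cite{BM}, Theorem 1.6.1, and all log canonical pairs when $\chr(K)=0$.

A \emph{log-smooth model} of the pair is a proper log-smooth log scheme $\cX^+$ over $R$ whose generic fiber has the above property. If $\chr(k)=0$, one exists by resolution of singularities. A \emph{semistable log-regular model} is a proper log-regular model of $(X,\lceil\Delta_X\rceil)$ with reduced special fiber; here the coefficients of $\Delta_X$ lie in $[0,1]$.

The product of two pairs is $Z=X\times_KY$ with $\Delta_Z=\Delta_X\times Y+X\times\Delta_Y$. If $\omega$ and $\eta$ are forms of the same degree on the factors, $\omega\boxtimes\eta$ is the product of their pullbacks. If the degrees differ, we first replace the forms by suitable powers, which does not change the points of minimal weight.

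\section{The weight function and field extensions}\label{sec:weight}

\subsection{Relative weights.}
\spa A \emph{divisorial field} is a finitely generated separable valued extension $L$ of $K$ whose residue field has transcendence degree $\mathrm{trdeg}(L/K)$ over $k$. Its valuation ring $\caO_L$ is a discrete valuation ring, essentially of finite type over $R$; we choose a uniformizer $\varpi_L$. By Abhyankar's inequality, every field between $K$ and $L$ is again divisorial. A point of $\Bir(X)$ is divisorial if it makes $K(X)$ a divisorial field.

Let $M/L$ be a separable extension of divisorial fields. The map $\caO_L\to\caO_M$ is a flat local complete intersection, and its canonical module is a lattice in $\det\Omega_{M/L}$. If $e$ generates this lattice and $\theta\in(\det\Omega_{M/L})^{\otimes m}$, we set
\[
w_{M/L}(\theta)=v(\theta/e^{m})+m\big(v(\varpi_M)-v(\varpi_L)\big).
\]
Canonical modules are multiplicative in towers (\cite{Liu}, Section 6.4). Hence, for separable extensions $L\subseteq M\subseteq N$ and elements $\theta$, $\eta$ of the same degree,
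\begin{equation}\label{eq:tower}
w_{N/L}(\theta\wedge\eta)=w_{N/M}(\theta)+w_{M/L}(\eta).
\end{equation}

\spa\label{par:weight} If $\omega$ is a form of degree $m$ on $(X,\Delta_X)$ and $x$ is divisorial, we set $\wt_\omega(x)=w_{K(X)/K}(\omega)$. This is the weight of \cite{MN,BM} minus the constant $m$. We write $\mu(\omega)$ for the infimum of $\wt_\omega$ and $\Ess(\omega)$ for the set of divisorial points where it is attained. The Kontsevich--Soibelman skeleton $\Sk(\omega)$ is the closure of $\Ess(\omega)$ in $\Bir(X)$, and $\Sk(X,\Delta_X)=\bigcup_\omega\Sk(\omega)$. For a finite separable extension $K'/K$, the weight of $\omega_{K'}$ is $w_{K'(X)/K'}(\omega)$.

\subsection{The logarithmic different.}
\spa If $M/L$ is finite and separable, the canonical module is the inverse of the different $\mathfrak D$. Therefore
\[
\delta_{M/L}:=w_{M/L}(1)=v(\mathfrak D)+v(\varpi_M)-v(\varpi_L)
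\]
is the logarithmic different. It depends only on the completions, it is non-negative, and it vanishes for tamely ramified extensions. For complete fields, the formula for the trace of a fractional ideal (\cite{Ser}, III, Proposition 7) gives
\begin{equation}\label{eq:trace}
\delta_{M/L}=\min_{f\in M^\times}\big(v(\Tr_{M/L}f)-v(f)\big).
\end{equation}

\begin{lemma}\label{lem:different}
Let $M/L$ and $L'/L$ be extensions of complete discretely valued fields, with $M/L$ finite and separable. Write $M\otimes_LL'=\prod_jM_j$ as a product of fields, with valuations $v_j$. Then $\delta_{M_j/L'}\leqslant\delta_{M/L}$ for all $j$. If equality holds for all $j$, the tensor norm on $M\otimes_LL'$ equals $\min_jv_j$.
\end{lemma}
\begin{proof}
Let $(e_i)$ be an orthogonal basis of $M/L$ and let $(e_i^*)$ be the dual basis for the trace form. Consider the minimum over $f\in M^\times$ of $v(\Tr(e_i^*f))-v(f)$. It equals $-v(e_i)$ by orthogonality, and $\delta_{M/L}+v(e_i^*)$ by \eqref{eq:trace}. Thus $v(e_i)+v(e_i^*)=-\delta_{M/L}$.

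Every $f\in M\otimes_LL'$ satisfies $f=\sum_ie_i\otimes\Tr(e_i^*f)$, where now $\Tr=\sum_j\Tr_{M_j/L'}$. Writing $v_\otimes$ for the tensor norm and applying \eqref{eq:trace} to each $M_j/L'$, we find
\[
\min_j v_j(f)\ \geqslant\ v_\otimes(f)\ \geqslant\ \min_j\big(v_j(f)+\delta_{M_j/L'}-\delta_{M/L}\big).
\]
The idempotent of $M_j$ gives the first assertion, and the second is then immediate.
\end{proof}

\spa Let $M/L$ be a separable extension of divisorial fields and let $K'/K$ be finite and separable. Extend the valuation to a compositum $M'=MK'$ and set $L'=LK'$. Computing $w_{M'/L}$ in two ways with \eqref{eq:tower}, and using Lemma \ref{lem:different}, we obtain
\begin{equation}\label{eq:basechange}
w_{M/L}(\theta)=w_{M'/L'}(\theta)+m(\delta_{L'/L}-\delta_{M'/M})\ \geqslant\ w_{M'/L'}(\theta).
\end{equation}
In particular $\mu(\omega_{K'})\leqslant\mu(\omega)$. If $\omega$ is tame and $K'/K$ is Galois, it follows that $\Ess(\omega_{K'})$ is the whole preimage of $\Ess(\omega)$.

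\subsection{The weight of a logarithmic form.}
\spa Let $t=(t_1,\ldots,t_n)$ be non-zero elements of a valued extension of a valued field $L$. The valuation is \emph{$t$-monomial over $L$} if $v(\sum c_at^a)=\min_a v(c_at^a)$ for all polynomials with coefficients in $L$. This means that the $t_i$ have algebraically independent classes in the associated graded ring. So the condition does not change if $L$ is replaced by its completion or by an algebraic extension. We put $\dlog t=\bigwedge_i dt_i/t_i$.

\begin{lemma}\label{lem:dlog}
Let $M/L$ be an extension of divisorial fields with a separating transcendence basis $t$. Then
\[
w_{M/L}(\dlog t)\geqslant\delta_{M/L(t)}\geqslant0,
\]
and the first inequality is an equality if and only if the valuation is $t$-monomial over $L$.
\end{lemma}
\begin{proof}
By \eqref{eq:tower} we may assume that $M=L(t)$. The subgroup of $M^\times$ generated by $\varpi_L,t_1,\ldots,t_n$ has a basis $s,u_1,\ldots,u_n$ with $v(s)>0$ and $v(u_i)=0$. Write $\varpi_L=s^Nu^b$, so that $N>0$, and consider
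\[
T=\Spec\caO_L[s,u_1^{\pm1},\ldots,u_n^{\pm1}]/(s^Nu^b-\varpi_L).
\]
This is a regular model of $\Spec L[t^{\pm1}]$, whose reduced special fiber $E=\{s=0\}$ is a split torus over the residue field of $L$. The valuation has a center on $E$. By adjunction, $\omega_{T/\caO_L}$ is generated by $(s/\varpi_L)\dlog t$. Therefore $w_{M/L}(\dlog t)$ is $v(\varpi_M)$ times the log discrepancy of $\caO_M$ with respect to $(T,E)$.

As $T$ and $E$ are regular, this log discrepancy is non-negative, and it vanishes exactly when the center is the generic point of $E$ (\cite{Kol}, Corollary 2.11). This happens if and only if the residues of the $u_i$ are algebraically independent over the residue field of $L$, that is, if and only if the valuation is $t$-monomial.
\end{proof}

\begin{cor}\label{cor:bounded}
For every form $\eta$ on a pair $(Y,\Delta_Y)$ we have $\mu(\eta)>-\infty$.
\end{cor}
\begin{proof}
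We may assume that $Y$ is log-smooth over $K$ and that $\eta$ is a regular logarithmic form. Then $Y$ is covered by open sets $U$ on which $\eta=h(\dlog t)^m$, with $h$ regular and $t$ a separating transcendence basis of $K(Y)$. Lemma \ref{lem:dlog} gives $\wt_\eta(y)\geqslant v_y(h)$. The right hand side is locally bounded below on $U^\an$, and $Y^\an$ is compact.
\end{proof}

\section{Products of points in Berkovich spaces}\label{sec:points}

\subsection{Tensor products with a monomial point.}
\spa Let $\tilde x\in X_C^\an$ and $\tilde y\in Y_C^\an$. Since $C$ is algebraically closed, the tensor norm on $\cH(\tilde x)\otimes_C\cH(\tilde y)$ is multiplicative (\cite{Poi}, Section 3; see also \cite{BY,TZ}). It defines the point $\tilde x\otimes\tilde y$ of $Z_C^\an$ above $(\tilde x,\tilde y)$. The map $\otimes$ is $G$-equivariant, and the preimage of $A*B$ in $Z_C^\an$ is $\tilde A\otimes\tilde B$. In general $\otimes$ is not continuous, so we restrict the first variable. For a separating transcendence basis $t$ of $K(X)/K$, let $\Sigma_t$ be the closed subset of $\Bir(X)$ formed by the valuations that are $t$-monomial over $K$.

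\spa\label{par:compare} We will use the following observation twice. Let $B$ be a domain, algebraic over a subring $A$. If two valuations on the fraction field of $B$ agree on $A$ and satisfy $v\leqslant v'$ on $B$, then they are equal. Indeed, every element of the fraction field can be written with a denominator in $A$. So the inequality holds on the whole field, and we can apply it to $f$ and to $f^{-1}$.

\begin{lemma}\label{lem:tensor}
A point $x\in\Sigma_t$ has at most $[K(X):K(t)]$ preimages $\tilde x$ in $X_C^\an$. For every $\tilde y\in Y_C^\an$, the point $\tilde x\otimes\tilde y$ is the only point above $(\tilde x,\tilde y)$ that is $t$-monomial over $\cH(\tilde y)$. Consequently, for $y\in\Bir(Y)$, the set $x*y$ consists of the valuations on $K(Z)$ that extend $x$ and $y$ and are $t$-monomial over $K(Y)$.
\end{lemma}
\begin{proof}
The preimages of $x$ are $t$-monomial over $C$. So they are extensions to $C(X)$ of a single valuation on $C(t)$, which gives the bound. Put $H=\cH(\tilde y)$. The monomials $t^a$ remain orthogonal after tensoring with $H$, so $\tilde x\otimes\tilde y$ is $t$-monomial over $H$. Any point $\tilde z$ above $(\tilde x,\tilde y)$ satisfies $v_{\tilde x\otimes\tilde y}\leqslant v_{\tilde z}$ on $C(X)\otimes_CH$. If $\tilde z$ is $t$-monomial over $H$, then both are valuations on the function field of $X_H$ and they agree on $H[t]$. They coincide by (\ref{par:compare}). The last assertion follows because being monomial is insensitive to completions and algebraic extensions.
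\end{proof}

\subsection{The topology of the product.}
\begin{prop}\label{prop:topology}
Let $\Sigma$ be a finite union of sets $\Sigma_t$, and let $A\subseteq\Sigma$ and $B\subseteq\Bir(Y)$. Then the projection $\tilde A\otimes\tilde B\to\tilde A\times\tilde B$ is a homeomorphism. Moreover $\cl(A*B)=\cl(A)*\cl(B)$, where closures are taken in the spaces of birational points.
\end{prop}
\begin{proof}
Let $\Omega\subseteq Z_C^\an$ be the preimage of $\Bir(X)$. Let $P_t\subseteq\Omega$ be the set of points that are $t$-monomial over $\cH(\tilde y)$, where $\tilde y$ is their second projection. Above an affine open subset of $Y_C$, it is defined by the equations $|\sum c_at^a|=\max_a|c_at^a|$, where the $c_a$ are regular functions on that subset. Hence $P_t$ is closed in $\Omega$.

By Lemma \ref{lem:tensor}, $P=\tilde\Sigma\otimes Y_C^\an$ is a finite union of sets $P_t$, so it is closed in $\Omega$. The projection $Z_C^\an\to X_C^\an\times Y_C^\an$ is a map of compact Hausdorff spaces. It is therefore closed, and stays closed above any subset of the target. Thus $P\to\tilde\Sigma\times Y_C^\an$ is a closed continuous bijection. This proves the first assertion.

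The part of $P$ above $\Bir(Y)$ is a closed subset of the preimage of $\Bir(Z)$, so the formula for closures holds over $C$. It descends to $K$, because quotient maps by group actions are open, and preimages under open continuous maps commute with closures.
\end{proof}

\section{The weight function of a product}\label{sec:product}

In this section we write $F=K(X)$, $L=K(Y)$ and $M=K(Z)$. For $m$ such that $m\Delta_X$ and $m\Delta_Y$ are integral, we set
\[
V=H^0(X,mK_X+m\Delta_X),\qquad W=H^0(Y,mK_Y+m\Delta_Y).
\]
The K\"unneth formula on the smooth loci gives $H^0(Z,mK_Z+m\Delta_Z)=V\otimes_KW$. A divisorial point $x$ of $X$ defines a norm $\wt_x\colon\omega\mapsto\wt_\omega(x)$ on $V$, and likewise for $Y$. If $z$ is a divisorial point of $Z$, its projections $x$ and $y$ are divisorial, and \eqref{eq:tower} reads
\begin{equation*}
\wt_{\omega\boxtimes\eta}(z)=w_{M/L}(\omega)+\wt_\eta(y).\tag{$\dagger$}
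\end{equation*}

\subsection{Two estimates.} The next two propositions hold for arbitrary pairs.

\begin{prop}\label{prop:upper}
Let $x$ and $y$ be divisorial. Every $z\in x*y$ is divisorial, and there is $\varepsilon(z)\geqslant0$ such that, for all $\omega\in V$ and $\eta\in W$,
\[
\wt_{\omega\boxtimes\eta}(z)=\wt_\omega(x)+\wt_\eta(y)-m\,\varepsilon(z).
\]
If $\varepsilon$ vanishes on $x*y$, then $\min_{z\in x*y}\wt_\theta(z)=(\wt_x\otimes\wt_y)(\theta)$ for all $\theta\in V\otimes W$.
\end{prop}
\begin{proof}
Lift a transcendence basis of the residue field of $x$ over $k$ to a tuple $t$ in $F$. After adding a small general scalar multiple of a separating transcendence basis, we may assume that $t$ is separating. Then $x\in\Sigma_t$. Endow $L(t)$ with the Gauss extension of $y$. Since $M=F\otimes_{K(t)}L(t)$, Lemma \ref{lem:tensor} shows that the points of $x*y$ are divisorial and that
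\begin{equation}\label{eq:factors}
\widehat F\otimes_{\widehat{K(t)}}\widehat{L(t)}=\prod_{z\in x*y}\cH(z).
\end{equation}
Write $\omega=f(\dlog t)^m$. By Lemma \ref{lem:dlog},
\[
\wt_\omega(x)=v(f)+m\,\delta_{F/K(t)},\qquad w_{M/L}(\omega)=v(f)+m\,\delta_{M/L(t)},
\]
where $M$ carries the valuation $z$. By $(\dagger)$, the formula holds with $\varepsilon(z)=\delta_{F/K(t)}-\delta_{M/L(t)}$. This number is non-negative by Lemma \ref{lem:different}.

Suppose that $\varepsilon$ vanishes on $x*y$. By the same lemma, the tensor norm on \eqref{eq:factors} is $\min_zv_z$. Elements $l_j\in L$ that are orthogonal over $K$ remain orthogonal over $\widehat{K(t)}$, by the definition of the Gauss valuation. Hence, for $f_j\in F$,
\[
\min_{z\in x*y}v_z\Big(\sum f_jl_j\Big)=\min_j\big(v_x(f_j)+v_y(l_j)\big).
\]
Now fix non-zero $\omega$ and $\eta$, and write $\theta=\sum(f_j\omega)\boxtimes(l_j\eta)$, where the $l_j\eta$ form a $\wt_y$-orthogonal basis of $W$. Adding $\wt_\omega(x)+\wt_\eta(y)$ to both sides of the last equality gives the result.
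\end{proof}

\spa\label{par:epp} For the opposite estimate we use elimination of ramification. If $x$ is a divisorial point, there is a finite separable extension $K'/K$ such that the valuation ring of every point $x'$ of $X_{K'}^\an$ above $x$ is essentially smooth over $\caO_{K'}$. This is a consequence of the reduced fiber theorem \cite{BLR}; see also the separable form of Epp's theorem in \cite{Stacks}. The property persists when we enlarge $K'$, so we may take $K'/K$ Galois.

\begin{prop}\label{prop:lower}
Let $z$ be a divisorial point of $Z$ with projections $x$ and $y$. There are a finite Galois extension $K'/K$ and a point $x'$ of $X_{K'}^\an$ above $x$ such that, for all non-zero $\omega\in V$ and $\eta\in W$,
\[
\wt_{\omega\boxtimes\eta}(z)\geqslant\wt_{\omega_{K'}}(x')+\wt_\eta(y).
\]
The inequality is strict unless $z\in x*y$.
\end{prop}
\begin{proof}
Take $K'$ as in (\ref{par:epp}). Extend $z$ to a valuation $z'$ on $M'=MK'$, and let $x'$ and $y'$ be its restrictions to $F'=FK'$ and $L'=LK'$. Let $t$ lift a separating transcendence basis of the residue field of $x'$ over that of $K'$. Then $\dlog t$ generates the canonical module of $\caO_{F'}$ over $\caO_{K'}$, and the two rings have a common uniformizer. Writing $\omega=f(\dlog t)^m$, we get $\wt_{\omega_{K'}}(x')=v(f)$. By \eqref{eq:basechange} and Lemma \ref{lem:dlog},
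\[
w_{M/L}(\omega)\geqslant w_{M'/L'}(\omega)=v(f)+m\,w_{M'/L'}(\dlog t)\geqslant v(f).
\]
Together with $(\dagger)$, this is the required inequality. If equality holds, then $z'$ is $t$-monomial over $L'$. Lemma \ref{lem:tensor}, applied over $K'$, gives $z'\in x'*y'$, and so $z\in x*y$.
\end{proof}

\subsection{Tame forms.}
\begin{prop}\label{prop:tame}
If $\omega$ is tame, then for every form $\eta$ of the same degree
\[
\mu(\omega\boxtimes\eta)=\mu(\omega)+\mu(\eta),\qquad \Ess(\omega\boxtimes\eta)=\Ess(\omega)*\Ess(\eta).
\]
Moreover, $\varepsilon$ vanishes on $x*y$ for every $x\in\Ess(\omega)$ and every divisorial $y$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:lower} and tameness, every divisorial point $z$ satisfies $\wt_{\omega\boxtimes\eta}(z)\geqslant\mu(\omega)+\wt_\eta(y)$, and equality forces $x\in\Ess(\omega)$ and $z\in x*y$. Conversely, if $x\in\Ess(\omega)$ and $z\in x*y$, Proposition \ref{prop:upper} shows that equality holds and that $\varepsilon(z)=0$. Such points $z$ exist above every divisorial $y$, and the assertions follow.
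\end{proof}

The essential skeleton also involves the forms on $Z$ that are not products. They contribute no new points.

\begin{prop}\label{prop:allforms}
Assume that all non-zero elements of $V$ are tame. There are bases $(\omega_i)$ of $V$ and $(\eta_j)$ of $W$ such that every non-zero $\theta\in V\otimes W$ satisfies
\[
\Ess(\theta)\subseteq\bigcup_{i,j}\Ess(\omega_i)*\Ess(\eta_j).
\]
\end{prop}
\begin{proof}
By Corollary \ref{cor:bounded}, the minimal weight defines norms $\mu_V$ on $V$ and $\mu_W$ on $W$. We choose orthogonal bases for them. We have $\mu_W=\inf_y\wt_y$, where $y$ runs through all divisorial points. Since each non-zero $\omega\in V$ attains its minimal weight, we also have $\mu_V=\inf_x\wt_x$, where $x$ runs through the union of the corresponding sets $\Ess(\omega)$. Propositions \ref{prop:upper} and \ref{prop:tame} give
\[
\mu(\theta)\leqslant\inf_y\inf_x(\wt_x\otimes\wt_y)(\theta)=\inf_y(\mu_V\otimes\wt_y)(\theta)=(\mu_V\otimes\mu_W)(\theta).
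\]
The two equalities follow from \eqref{eq:tensor}, applied first with a $\wt_y$-orthogonal basis of $W$ and then with the basis $(\omega_i)$.

Write $\theta=\sum c_{ij}\,\omega_i\boxtimes\eta_j$ and let $z\in\Ess(\theta)$. Some term $\theta_{ij}=c_{ij}\,\omega_i\boxtimes\eta_j$ has weight at most $\wt_\theta(z)$ at $z$. For this term,
\[
\wt_{\theta_{ij}}(z)\leqslant\mu(\theta)\leqslant v(c_{ij})+\mu(\omega_i)+\mu(\eta_j)=\mu(\theta_{ij}).
\]
Hence $z\in\Ess(\omega_i\boxtimes\eta_j)=\Ess(\omega_i)*\Ess(\eta_j)$.
\end{proof}

\subsection{Necessity of tameness.}
\begin{lemma}\label{lem:line}
Let $y_0$ and $y_1$ be divisorial points of $\PP^1_K$. There are a divisor $\Delta$, \'etale over $K$, and a form $\eta$ on $(\PP^1_K,\Delta)$ such that $y_0,y_1\in\Ess(\eta)$.
\end{lemma}
\begin{proof}
By repeatedly blowing up closed points of $\PP^1_R$, we find an snc model $\cY$ on which $y_0$ and $y_1$ correspond to components of $\cY_k$. Through any closed point where $\cY_{k,\mathrm{red}}$ is regular there passes a regular horizontal curve transversal to $\cY_{k,\mathrm{red}}$. A small perturbation of its local equation makes it \'etale over $K$. Let $H$ be a disjoint union of enough such curves that
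\[
\mathcal L=\omega_{\cY/R}(\cY_{k,\mathrm{red}}+H-\cY_k)
\]
has positive degree on each component of $\cY_k$. Then $\mathcal L$ is ample, so some power of it has a section $\eta$ that vanishes along no component. This is a form on $(\PP^1_K,H_K)$ with weight zero at every component. All its weights are non-negative, because the snc pair $(\cY,\cY_{k,\mathrm{red}}+H)$ is log canonical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The implication $(1)\Rightarrow(2)$ is Proposition \ref{prop:tame}, and $(2)\Rightarrow(3)$ is trivial. The last assertion follows from Propositions \ref{prop:tame} and \ref{prop:allforms}.

Assume (3), and let $K'/K$ be a finite Galois extension. Let $y_0$ be the Gauss point of $\PP^1_K$ for a coordinate $T$. Let $y_1$ be the image of the Gauss point $y_1'$ of a small disk, of radius in $|K^\times|$, around a primitive element of $K'$. If the disk is disjoint from its conjugates, then $\cH(y_1')=\cH(y_1)$. Choose $\eta$ as in Lemma \ref{lem:line}; we may assume that $\omega$ and $\eta$ have the same degree $m$.

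Take $z_0\in\Ess(\omega)*y_0$ and write $\eta=h(\dlog T)^m$, so that $\mu(\eta)=v_{y_0}(h)$. By (3), the point $z_0$ has minimal weight. Applying \eqref{eq:tower} to $K\subseteq F\subseteq F(T)$, and then Lemma \ref{lem:dlog}, we get
\[
\mu(\omega\boxtimes\eta)=\mu(\omega)+v_{y_0}(h)+m\,w_{F(T)/F}(\dlog T)\geqslant\mu(\omega)+\mu(\eta).
\]
Now let $x'$ be any divisorial point of $X_{K'}$. Take $z'\in x'*y_1'$, and let $z$ be its image in $Z^\an$. We have $\cH(z')=\cH(z)$. By \eqref{eq:basechange}, the weights at $z$ and at $y_1$ exceed those at $z'$ and at $y_1'$ by the same amount $m\,\delta_{K'/K}$. Proposition \ref{prop:upper} over $K'$ therefore gives
\[
\mu(\omega)+\mu(\eta)\leqslant\mu(\omega\boxtimes\eta)\leqslant\wt_{\omega\boxtimes\eta}(z)\leqslant\wt_{\omega_{K'}}(x')+\mu(\eta).
\]
Thus $\mu(\omega_{K'})\geqslant\mu(\omega)$, and equality holds by \eqref{eq:basechange}. If $x'\in\Ess(\omega_{K'})$, the chain shows that $z\in\Ess(\omega\boxtimes\eta)$. By (3), the image of $x'$ then lies in $\Ess(\omega)$. So $\omega$ is tame.
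\end{proof}

\section{The essential skeleton of a product}\label{sec:skeleton}

\subsection{Log-smooth models.}
\spa Let $\cX^+$ be a log-smooth model of $(X,\Delta_X)$, and let $n=\dim X$. It is log-regular, hence normal (\cite{Kat94}, Theorems 8.2 and 4.1). The sheaf $\Omega^{\log}_{\cX^+/R}$ is locally free, and is generated by the logarithmic derivatives of sections of the log structure $\caM_\cX$. So we can cover $\cX$ by finitely many \emph{coordinate patches} $(\cU,t)$: here $t_1,\ldots,t_n\in\caM_\cX(\cU)$, and the $\dlog t_i$ form a basis of $\Omega^{\log}_{\cX^+/R}$ on $\cU$.

We recall the logarithmic differentials of an extension $M/L$ of divisorial fields, with residue fields $\kappa/\ell$. Define $\lambda\colon M^\times\to\Omega_{\kappa/\ell}\oplus\kappa$ by $\lambda(u\varpi_M^j)=(d\bar u/\bar u,j)$ for units $u$. Then $\dlog f\mapsto\lambda(f)$ induces an isomorphism
\begin{equation}\label{eq:residue}
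\Omega^{\log}_{\caO_M/\caO_L}\otimes\kappa\simeq(\Omega_{\kappa/\ell}\oplus\kappa)/\kappa\,\lambda(\varpi_L).
\end{equation}

\begin{lemma}\label{lem:patch}
Let $x$ be a divisorial point whose center lies in a coordinate patch $(\cU,t)$. Then $\delta_{K(X)/K(t)}=0$ at $x$. If the center is a generic point of $\cU_k$, then $x\in\Sigma_t$.
\end{lemma}
\begin{proof}
Endow $\mathbb A^n_R$ with the log structure given by $\pi$ and the coordinates. The morphism $t\colon\cU^+\to\mathbb A^n_R$ is log-\'etale (\cite{Kat89}, Proposition 3.12). Let $\caO_x$ be the valuation ring of $x$, put $\caO_0=\caO_x\cap K(t)$, and let $\cW^+$ be the fs base change of $\cU^+$ to $\Spec\caO_0$. It is log-\'etale over $\caO_0$, hence log-regular. In particular it is normal, and its generic fiber $\Spec K(X)$ is dense.

The point $x$ has a center on $\cW$. The local ring at this center contains the integral closure of $\caO_0$ in $K(X)$, which is a Dedekind domain, so it is equal to $\caO_x$. By log-regularity its log structure is the standard one. Thus $\Omega^{\log}_{\caO_x/\caO_0}=0$. By \eqref{eq:residue}, the residue extension is separable and the ramification index is invertible in $k$. This proves the first assertion.

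Suppose now that $\caO_x$ is a local ring of $\cU$, with residue field $\kappa$. Choose a basis $s,u_1,\ldots,u_n$ of the group generated by $\pi$ and $t$, with $v_x(u_i)=0$. By \eqref{eq:residue}, the elements $\lambda(s),\lambda(u_1),\ldots,\lambda(u_n)$ span $\Omega_{\kappa/k}\oplus\kappa$. It follows that the $d\bar u_i$ span $\Omega_{\kappa/k}$, so $\kappa$ is algebraic over $k(\bar u)$. As $\kappa$ has transcendence degree $n$, the $\bar u_i$ are algebraically independent. This means that $x\in\Sigma_t$.
\end{proof}

The next statement is close to the base change results of \cite{JN}, Section 4. We give a direct proof.

\begin{prop}\label{prop:logsmooth}
If $(X,\Delta_X)$ has a log-smooth model, then every form $\omega$ on it is tame. A point of $\Ess(\omega)$ with center in a coordinate patch $(\cU,t)$ belongs to $\Sigma_t$.
\end{prop}
\begin{proof}
For a divisorial point $x$ with center in $\cU$, write $\omega=f(\dlog t)^m$ and put $\varphi_\omega(x)=v_x(f)$. This does not depend on the patch. By Lemmas \ref{lem:dlog} and \ref{lem:patch}, we have $\wt_\omega(x)=\varphi_\omega(x)$ if $x\in\Sigma_t$, in particular if $x$ corresponds to a component of $\cX_k$.

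Let $c=a/b$, with $b>0$, be the least value of $\varphi_\omega$ at these components. The logarithmic form $\pi^{-a}\omega^b$ is regular in codimension one on $\cX$, hence everywhere. So $\varphi_\omega\geqslant c$.

Let $K'/K$ be a finite Galois extension, possibly trivial, and let $x'$ lie above $x$. By Lemma \ref{lem:dlog},
\[
\wt_{\omega_{K'}}(x')\geqslant\varphi_\omega(x)\geqslant c,
\]
and the first inequality is strict unless $x\in\Sigma_t$. Thus $\mu(\omega)=c$ is attained, and $\mu(\omega_{K'})=c$ by \eqref{eq:basechange}. If $x'\in\Ess(\omega_{K'})$, then $x\in\Sigma_t$ and $\varphi_\omega(x)=c$, so that $x\in\Ess(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ be the union of the sets $\Sigma_t$ for a finite cover of the model by coordinate patches. By Proposition \ref{prop:logsmooth}, all forms on $(X,\Delta_X)$ are tame and $\Sk(X,\Delta_X)\subseteq\Sigma$. Propositions \ref{prop:tame} and \ref{prop:topology} give
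\[
\Sk(\omega\boxtimes\eta)=\Sk(\omega)*\Sk(\eta).
\]
The union in Proposition \ref{prop:allforms} is finite, so we may take closures there as well. We obtain
\[
\Sk(Z,\Delta_Z)=\Sk(X,\Delta_X)*\Sk(Y,\Delta_Y).
\]
Write either of these right hand sides as $A*B$. By Proposition \ref{prop:topology}, its preimage in $Z_C^\an$ projects homeomorphically onto $\tilde A\times\tilde B$. The map $A*B\to A\times B$ is thus identified with
\[
(\tilde A\times\tilde B)/G\longrightarrow(\tilde A\times\tilde B)/(G\times G).
\]
It is open and surjective, and its fibers are the double coset spaces in the statement. They are finite by Lemma \ref{lem:tensor}.
\end{proof}

\begin{rem}\label{rem:PL}
Suppose that $\chr(k)=0$, and choose snc models of the two pairs. The three essential skeletons are unions of faces of the skeletons of these models and of their fs product (\cite{BM}, Proposition 4.1.6 and Lemma 5.1.2). The projections are affine on each face (\cite{BM}, Section 3.4). Hence \eqref{eq:pr} is PL, and it is a PL homeomorphism whenever it is bijective.
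\end{rem}

\subsection{Semistability and the Galois action.}
\spa Let $\cX^+$ be a log-regular model with characteristic sheaf $\caC$. The points of its skeleton $\Sk(\cX^+)$ are the valuations $v_{\xi,\alpha}$, where $\xi$ is a point of the Kato fan and $\alpha\colon\caC_\xi\to\R_{\geqslant0}$ is a morphism with $\alpha(\pi)=1$. By \cite{BM}, Proposition 3.2.10, $v_{\xi,\alpha}$ is the smallest valuation on $\caO_{\cX,\xi}$ that is non-negative and induces $\alpha$. Moreover, for non-zero $f\in\caO_{\cX,\xi}$, the value $v_{\xi,\alpha}(f)$ is the minimum of $\alpha$ on a finite subset of $\caC_\xi$ that does not depend on $\alpha$.

\begin{lemma}\label{lem:semistable}
Assume that $k$ is algebraically closed. A semistable log-regular model $\cX^+$ of $(X,\Delta_X)$ is log-smooth, and $\Ess(X,\Delta_X)\subseteq\Sk(\cX^+)$.
\end{lemma}
\begin{proof}
Let $\xi$ be a closed point of $\cX$. The class $\rho$ of $\pi$ is primitive in $\caC_\xi^{\mathrm{gp}}$, because $\pi$ has order one along a component through $\xi$. So there is a chart $\caC_\xi\to\caM_{\cX,\xi}$ sending $\rho$ to $\pi$. Together with lifts of regular parameters of the stratum through $\xi$, it defines near $\xi$ a strict morphism to $\Spec R[\caC_\xi][T_1,\ldots,T_d]/(\rho-\pi)$. The target is log-smooth by Kato's criterion (\cite{Kat89}, Theorem 3.5). On completed local rings we get a surjection between domains of the same dimension, so the morphism is \'etale at $\xi$. Hence $\cX^+$ is log-smooth.

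Now let $x\in\Ess(X,\Delta_X)$ have center $\xi$ in a patch $(\cU,t)$, and let $r$ be the rank of $\caC_\xi^{\mathrm{gp}}$. The fiber of $\Omega^{\log}_{\cX^+/R}$ at $\xi$ surjects onto $(\caC_\xi^{\mathrm{gp}}/\Z\pi)\otimes\kappa(\xi)$, so $\pi$ and $t$ generate a subgroup of finite index in $\caC_\xi^{\mathrm{gp}}$. Therefore $n+1-r$ multiplicatively independent Laurent monomials in $\pi$ and $t$ are units at $\xi$. Their residues are algebraically independent over $k$, since $x\in\Sigma_t$. Hence $\dim\caO_{\cX,\xi}\leqslant r$, which means that $\xi$ belongs to the Kato fan.

Let $\alpha$ be induced by $v_x$. Then $v_{\xi,\alpha}\leqslant v_x$ on $\caO_{\cX,\xi}$. The opposite inequality holds on $R[t]$, because $x$ is $t$-monomial. By (\ref{par:compare}), $x=v_{\xi,\alpha}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) We have $G\simeq\widehat\Z$. By Lemma \ref{lem:tensor} and Proposition \ref{prop:logsmooth}, its orbits on $\tSk(X,\Delta_X)$ have bounded size, and $\nu(X,\Delta_X)$ is the least common multiple of their sizes. The product of two orbits of sizes $a$ and $b$ splits into $\gcd(a,b)$ orbits. We conclude by Theorem \ref{thm:main} and Remark \ref{rem:PL}.

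(2) Theorem \ref{thm:main} applies in both cases, so it suffices to show that $G$ acts trivially on $\tSk(X,\Delta_X)$. The fixed locus is closed. Hence we only need to show that each $x\in\Ess(X,\Delta_X)$ has a single preimage, that is, that $\cH(x)$ contains no non-trivial finite separable extension of $K$.

We can write $x=v_{\xi,\alpha}$, on a model that is log-regular near $\xi$ and has reduced special fiber. In the log-regular case this is Lemma \ref{lem:semistable}. In the dlt case, the essential skeleton is the dual complex of the model (\cite{BM}, Proposition 5.1.7, extending \cite{NX}), and the model is snc at the generic points of the strata.

Let $\beta\colon\caC_\xi\to\N$ be the order of vanishing along a component of the special fiber through $\xi$, so that $\beta(\pi)=1$. For $\epsilon\geqslant0$, let $v_\epsilon$ be the unnormalized monomial valuation attached to $\alpha+\epsilon\beta$. Let $\partial(f)$ be the right derivative of $v_\epsilon(f)$ at $\epsilon=0$. Then $\partial\colon K(X)^\times\to\Z$ is a homomorphism, $\partial(\pi)=1$, and $\partial$ vanishes on $R^\times$. It also vanishes on every $f$ with $v_x(f-1)>0$, since this inequality persists for small $\epsilon$. So $\partial$ extends to $\cH(x)^\times$ with the same properties.

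If $K'\subseteq\cH(x)$ has degree $e$ over $K$, then it is totally ramified with residue field $k$. Thus $\pi=c\,u\,\varpi_{K'}^e$ with $c\in R^\times$ and $v(u-1)>0$. It follows that $1=e\,\partial(\varpi_{K'})$, and $e=1$.
\end{proof}

\section{Products of wildly ramified curves}\label{sec:wild}

In this section $K$ is as in Theorem \ref{thm:wild}.

\subsection{Construction of the curves.}
\spa Let $C_0$ be a smooth projective $k$-curve of positive genus with an automorphism $\tau$ of order $p$. We assume that $\tau$ has $b\geqslant1$ fixed points, all with the same ramification break $a$, and we set $N=a(p-1)$.

The curve and its automorphism lift to a smooth projective $R$-curve $\cC$ with an automorphism $\tau$ of order $p$. If $\chr(K)=p$, we take the constant family. Otherwise we use the theorem of Sekiguchi, Oort and Suwa \cite{SOS} that a lift exists over $W(k)[\zeta_p]$. At a fixed point of $C_0$, a local coordinate $s$ on $\cC$ satisfies
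\begin{equation}\label{eq:break}
\tau^*s\equiv s+us^{a+1}\pmod\pi,\qquad u\text{ a unit}.
\end{equation}
Let $K'$ be generated by a root of $T^p-T=\pi^{-1}$. It is cyclic of degree $p$ over $K$, with ramification break $1$ (\cite{FV}, Section III.2). So a generator $\sigma$ of the Galois group satisfies $\min_{c\in K'^\times}v(\sigma c/c-1)=1/p$. We let $\sigma$ act on $\cC_{K'}$ through $\tau$ and its action on $K'$, and we denote by $X$ the quotient. This is a smooth projective $K$-curve, and $X^n$ is the quotient of $\cC^n_{K'}$ by the diagonal action.

\spa Let $x_0'$ be the divisorial point of $\cC^n_{K'}$ given by the special fiber. Let $o$ be one of the $b^n$ fixed points of $C_0^n$, with local coordinates $s_1,\ldots,s_n$ as above. For $0<r\leqslant1/(ap)$, let $x'_{o,r}$ be the restriction of the monomial valuation on $\caO_{K'}[[s_1,\ldots,s_n]]$ with $v(s_j)=r$ for all $j$. Put $x'_{o,0}=x'_0$. These points form a star with $b^n$ edges and center $x_0'$. We will see that $\sigma$ fixes them, so the star maps homeomorphically onto its image $\Gamma_n\subseteq\Bir(X^n)$.

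\subsection{The essential skeletons of their powers.}
The computation balances a log discrepancy, which grows with $n$, against a different, which does not. A similar threshold appears in the wild McKay correspondence \cite{Yas}.

\begin{prop}\label{prop:powers}
If $n>N$, then $\Sk(X^n)$ is the center of $\Gamma_n$. If $n=N$, then $\Sk(X^n)=\Gamma_n$. If $n<N$ and $X$ has genus one, then $\Sk(X^n)$ consists of the $b^n$ points of $\Gamma_n$ with $r=1/(ap)$.
\end{prop}
\begin{proof}
Let $x'$ be a divisorial point of $\cC^n_{K'}$ with image $x$ in $(X^n)^\an$. If $\sigma$ fixes $x'$, put $i(x')=\min_{f\neq0}v_{x'}(\sigma f/f-1)$. Otherwise put $i(x')=0$. Then $0\leqslant i(x')\leqslant1/p$, and
\[
\delta_{\cH(x')/\cH(x)}=(p-1)\,i(x').
\]
Indeed, if $x'$ is not fixed the extension is trivial. Otherwise it has degree $p$, its valuation ring is generated by a single uniformizer or unit $f$, and the different is generated by $\prod_{j=1}^{p-1}(f-\sigma^jf)$.

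Let $\theta$ be a form of degree $m$ on $X^n$. Let $e$ generate the relative canonical bundle of $\cC^n_{\caO_{K'}}$ at the center of $x'$, and put $\varphi_\theta(x')=v_{x'}(\theta/e^m)$. Let $A(x')$ be the weight of $e$ at $x'$ over $K'$. As the model is smooth with irreducible special fiber, we have $\varphi_\theta(x')\geqslant\varphi_\theta(x_0')$, and $A(x')\geqslant0$ with equality only at $x_0'$. By \eqref{eq:basechange},
\begin{equation}\label{eq:wildweight}
\wt_\theta(x)=\varphi_\theta(x')+m\big(A(x')-(p-1)\,i(x')+\delta_{K'/K}\big).
\end{equation}

We claim that $A(x')\geqslant\frac na\,i(x')$, with equality exactly at the divisorial points of the star, and that $i(x'_{o,r})=ar$.

If $i(x')=0$, the inequality holds, with equality only at $x_0'$. Note that $i(x_0')=0$, since $\sigma$ acts non-trivially on the residue field of $x_0'$. Suppose that $i(x')>0$. Then $\sigma$ acts trivially on the residue field of $x'$, so the center of $x'$ is a fixed point $o$. Put $r_j=v_{x'}(s_j)$. If $ar_j\leqslant1/p$, then $v_{x'}(\pi/s_j)\geqslant1-1/p\geqslant1/p$, and \eqref{eq:break} gives
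\begin{equation}\label{eq:move}
v_{x'}(\sigma s_j/s_j-1)\geqslant ar_j,\quad\text{with equality if }ar_j<1/p.
\end{equation}
Since $i(x')\leqslant1/p$, we get $i(x')\leqslant ar_j$ for every $j$. Taking $e=s_1\cdots s_n\dlog s$ in Lemma \ref{lem:dlog}, we find
\[
A(x')\geqslant r_1+\cdots+r_n\geqslant\tfrac na\,i(x').
\]
Equality forces $x'$ to be $s$-monomial with all $r_j$ equal to $r=i(x')/a$, so that $x'=x'_{o,r}$.

Conversely, consider $x'_{o,r}$ with $r>0$. By \eqref{eq:move}, $\sigma$ multiplies every monomial in the $s_j$, with coefficient in $K'$, by a factor $1+g$ with $v(g)\geqslant ar$. Hence $\sigma$ fixes this point. If $r$ is rational, the point is divisorial and $i(x'_{o,r})=ar$. Moreover $K'(s)$ is dense in $\cH(x'_{o,r})$, so $A(x'_{o,r})=nr$ by Lemma \ref{lem:dlog}. The claim is proved.

Substituting in \eqref{eq:wildweight}, we obtain
\[
\wt_\theta(x)\geqslant\varphi_\theta(x_0')+m\,\delta_{K'/K}+m\,\frac{n-N}{a}\,i(x'),
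\]
with equality if and only if $x'$ lies on the star and $\varphi_\theta(x')=\varphi_\theta(x_0')$.

If $n>N$, every form therefore has minimal weight at the center only.

If $n=N$, we get $\Ess(\theta)\subseteq\Gamma_n$ for all $\theta$. Choose a section $\eta$ of $\omega_{\cC/R}$ that does not vanish at the fixed points; this is possible because the genus is positive. The product $\prod_{j=0}^{p-1}(\tau^j)^*\eta$ descends to $X$. For its $n$-th external power $\theta$, the function $\varphi_\theta$ vanishes on the star. So $\Sk(\theta)=\Gamma_n$.

If $n<N$ and the genus is one, every $\varphi_\theta$ is constant. The minimum is then attained exactly at the points of the star where $i=1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
For $a$ prime to $p$, the curve $y^p-y=x^a$ has genus $(p-1)(a-1)/2$. The automorphism $y\mapsto y+1$ has one fixed point, with break $a$.

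For (1), take $a=p+1$ and $Y=X^N$. If $p=2$, we can instead take for $C_0$ an ordinary elliptic curve with $\tau=-1$. Then $a=N=1$ and $b=2$, so $\Sk(X)$ is a segment and $\Sk(X^2)$ is a point.

For (2), take $(p,a)=(2,3)$ or $(3,2)$, so that $X$ has genus one, and put $Y=X^{N-1}$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Abelian varieties.}
The failure of the product formula is not confined to the examples above.

\begin{prop}\label{prop:abelian}
Assume that $k$ is algebraically closed. A volume form $\omega$ on an abelian $K$-variety $A$ is tame if and only if $A$ acquires semi-abelian reduction over a tamely ramified extension of $K$.
\end{prop}
\begin{proof}
If $A$ is tamely ramified, it has a projective log-smooth model \cite{BS}, whose log structure becomes Zariski after a log blow-up \cite{Niz}. So Proposition \ref{prop:logsmooth} applies.

Conversely, assume that $\omega$ is tame. Let $K'$ be the smallest extension over which $A$ has semi-abelian reduction. It is Galois over $K$. Its Galois group acts faithfully on the identity component of the special fiber of the N\'eron model over $K'$, because an element of $G$ acting trivially there acts unipotently on the Tate module (\cite{SGA7}, Expos\'e IX). Let $x'$ be the divisorial point of this component, and let $x$ be its image in $A^\an$. By faithfulness, $\cH(x')/\cH(x)$ is unramified.

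Apply (\ref{par:epp}) to a point of $\Ess(\omega)$. We obtain a finite Galois extension $K''$ of $K$ containing $K'$, and a point of $\Ess(\omega_{K''})$ whose valuation ring is essentially smooth. The spectrum of this ring maps to the N\'eron model over $K''$. So the weight at this point is at least the weight at the identity component $x''$, and hence $x''\in\Ess(\omega_{K''})$.

By semi-abelian reduction, $x''$ lies above $x'$. Tameness gives $x\in\Ess(\omega)$ and $\wt_\omega(x)=\wt_{\omega_{K'}}(x')$. Then \eqref{eq:basechange} shows that $\delta_{K'/K}=0$, so $K'/K$ is tamely ramified.
\end{proof}

\subsection{Hilbert schemes of K3 surfaces.}
\spa\label{par:quotient} Assume that $\chr(k)=0$. We use the quotient argument of \cite{BM}, Section 6.1. Let $X$ and $X'$ be smooth projective varieties with trivial canonical bundle, and suppose that $X'$ is birational to the quotient of $X$ by a finite group $\Gamma$. A volume form on $X'$ pulls back to one on $X$. All logarithmic differents vanish, so \eqref{eq:tower} shows that the weights correspond. Since analytification commutes with finite quotients, $\Sk(X')=\Sk(X)/\Gamma$ and $\tSk(X')=\tSk(X)/\Gamma$.

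\begin{proof}[Proof of Corollary \ref{cor:hilb}]
By Theorem \ref{thm:main} and induction, the projections identify $\tSk(S^n)$ with $\tSk(S)^n$, compatibly with the actions of $G$ and of the symmetric group $\mathfrak S_n$. The Hilbert scheme has trivial canonical bundle and is birational to $S^n/\mathfrak S_n$. We conclude by (\ref{par:quotient}).
\end{proof}

\begin{example}\label{ex:sphere}
Let $K=\C((\pi))$, let $E=\mathbb G_m/\pi^\Z$ be the Tate curve, and let $E'$ be its twist by $K(\sqrt\pi)$. Both geometric skeletons are circles $\R/\Z$. A topological generator of $G$ acts trivially on the first and by $-1$ on the second.

Let $S$ be the Kummer surface of $E\times E'$. By Theorem \ref{thm:main} and (\ref{par:quotient}), we have $\tSk(S)=(\C/\Z[i])/\{\pm1\}$, and the generator acts by complex conjugation. The Weierstrass $\wp$-function identifies this space with $\CP^1$, with its usual conjugation. Hence $\Sk(S)$ is a disk and
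\[
\Sk(\Hilb^n(S))\simeq\CP^n/\text{conjugation}.
\]
For $n=2$ this is the sphere $S^4$, by the theorem of Kuiper and Massey \cite{Kui,Mas}. By contrast, $\Sym^2(\Sk(S))$ is contractible.
\end{example}

\end{document}
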